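\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
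\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[The second Betti number and the weights of the base]{The second Betti number of a symplectic variety\\ and the weights of its base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the second Betti number of a primitive symplectic variety with a Lagrangian fibration over a weighted projective space, in terms of the weights alone. The singularities are arbitrary; the fibers are assumed to have a polarization of degree prime to $6$, or to degenerate semistably in codimension one. The bound is attained by elliptic K3 surfaces and by the $42$-dimensional variety of Liu--Liu--Xu. It follows from a Noether-type inequality between the discriminant and the second Chern character of the base. We also show, with no assumption on the fibers, that each orbifold stratum of the base carries a symplectic variety with the same transcendental Hodge structure.
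\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Liu, Liu and Xu \cite{LLX} compactified the family of intermediate Jacobians of the cubic fivefolds through a general cubic fourfold. They obtained a $42$-dimensional irreducible symplectic variety $\overline{\mathcal J}$ with $b_2\geq 24$, fibered over $\PP(1^{15},2^6,3)$. Carini \cite{Car} has since found examples of dimension $4,6,\dots,20$ with $16\le b_2\le 24$, again fibered over weighted projective spaces. These constructions raise the question of what limits $b_2$.

For manifolds much is now known. Fu, Wang and Zheng proved $b_2\le 8n+13$ in dimension $2n\geq 10$ \cite{FWZa} and $b_2\le 23$ in dimension $2n\geq 20$ \cite{FWZb}, and a classification for $b_2\geq5$ is announced in \cite{JS}. These results use that the base is $\PP^n$. In the singular case, Fu and Menet \cite{FM} proved $b_2\le 23$ for four-dimensional orbifolds, and \cite[Theorem B]{EFGMS} gives finitely many fibered deformation types in each dimension. We know of no explicit bound in the literature for singular varieties of higher dimension.

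In this paper we prove such a bound. It depends only on the weights of the base, and it is exact for $\overline{\mathcal J}$.

\subsection{The weight inequality}

\begin{theorem}[Theorem \ref{thm-main}]\label{thm-intro-main}
Let $X$ be a projective primitive symplectic variety with a Lagrangian fibration over a well-formed weighted projective space $\PP(w_0,\dots,w_n)$. Let $d$ be the largest weight and $m$ its multiplicity. Assume that either
\begin{enumerate}[(1)]
\item the family of smooth fibers has a polarization of degree prime to $6$, or
\item the monodromy on $\rH^1$ of the fibers around every divisor of the base is unipotent.
\end{enumerate}
Then
\begin{equation}\label{eq-main}
b_2(X)\ \le\ \frac{12}{d^2}\sum_{i=0}^n w_i^2-2n-2m+4 .
\end{equation}
\end{theorem}

In particular \eqref{eq-main} holds for every fibration in principally polarized abelian varieties, whatever its singular fibers are.

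\begin{remark}
Here are some consequences.
\begin{enumerate}[(a)]
\item For $\PP^1$ the bound is $22$. For $\PP(1^{15},2^6,3)$ it is $64-42-2+4=24$. Thus $\overline{\mathcal J}$ is extremal among principally polarized fibrations over its base, and $b_2(\overline{\mathcal J})=24$, as expected at the end of \cite{LLX}.
\item For $\PP(1^n,2)$ the bound is $n+14$. For $2\le n\le 10$ this gives the range $16,\dots,24$ found in \cite{Car}.
\item The quartic threefolds through a quartic surface have weights $(1^{16},2^{10},3^4,4)$. The sextic double solids through a double plane have weights $(1^{18},2^{15},3^{10},4^6,5^3,6)$. In both cases the bound is $23$, which is two more than the rank of the primitive cohomology of the K3 surface.
\item Since $b_2(X)\geq4$, the theorem also restricts the possible bases (compare \cite[Conjecture 1.4]{LLX}). For instance, under (1) or (2) the base cannot be $\PP(1^n,3)$ with $n\geq16$.
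\item If $X$ is irreducible symplectic, the base may be any quasi-\'etale quotient of $\PP(w_0,\dots,w_n)$. One applies the theorem to the induced quasi-\'etale cover of $X$.
\end{enumerate}
\end{remark}

\subsection{A Noether inequality}

For an elliptic surface, Noether's formula counts the singular fibers by $12c_1$ of the Hodge bundle. In higher dimension the corresponding slope inequality is far from sharp. We use the second Chern character instead.

Let $D$ be a component of the discriminant, let $\tau_D$ be the monodromy around it, and put $c_D=\rk(\tau_D-1)$. We call $D$ \emph{nodal} or \emph{cuspidal} if the log canonical threshold of $\pi^*D$ over the generic point of $D$ is $1$ or $5/6$, respectively.

\begin{theorem}[Theorem \ref{thm-noether}]\label{thm-intro-noether}
Let $\pi\colon X\to B$ be a Lagrangian fibration of a projective primitive symplectic variety of dimension at least four. Assume that $B$ has quotient singularities and that every component of the discriminant is nodal or cuspidal. Let $f\colon S\to\cB$ be a transverse morphism from a smooth projective surface to the orbifold $\cB$ associated with $B$. Then
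\[
\sum_D c_D\deg N_D\ \le\ 24\int_S \ch_2(f^*T_{\cB}),
\]
where $N_D$ is the normal line bundle of $D$ on the normalization of the curve $f^{-1}(D)$.
\end{theorem}

Nothing is assumed about the polarization type or about the fibers in codimension two. Both sides of the inequality are sums of contributions from the singular points of the discriminant, and these points are not classified. At each of them we cut the period matrix down to a $2\times2$ block. We then compare the two contributions using the six Weierstrass points of a genus two curve.

The model for Theorem \ref{thm-intro-main} is the formula of Hertling and Dimca for the variance of the spectrum of a quasi-homogeneous singularity \cite{Her,Dim}. For the cone over a cubic fourfold it says that $12\sum w_i^2/d^2=64$ is the Milnor number. We do not use that formula. The passage from the discriminant to $b_2$ through the cohomology of a line is taken from \cite{FWZa}. The comparison of $T_B$ with the Hodge bundle follows the ideas of \cite{BS}, and the discriminant was first related to Chern classes by Sawon \cite{Saw}.

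\subsection{Strata of the base}

Our last result needs no assumption on the fibers. We write $T(X)$ for the transcendental Hodge structure of $X$.

\begin{theorem}[Theorem \ref{thm-strata}]\label{thm-intro-strata}
Let $X\to\PP(w_0,\dots,w_n)$ be a Lagrangian fibration of a projective primitive symplectic variety, and let $e\ge1$ divide at least two of the weights. Then there is a $\QQ$-factorial terminal projective symplectic variety $Y$ with $T(Y)\cong T(X)$ and a Lagrangian fibration
\[
Y\to \PP(w_i : e\mid w_i).
\]
\end{theorem}

This reduces the problem of bounding $b_2$ over weighted projective spaces to the case of pairwise coprime weights. It also gives $b_2(X)\le22$ whenever some integer divides exactly two weights (Corollary \ref{cor-strata}). For $\overline{\mathcal J}$ and $e=2$ it produces a tenfold over $\PP^5$.

These theorems fall short of a bound that is independent of the base. For $\PP^n$ the right side of \eqref{eq-main} is only $8n+14$, and we have not been able to remove the alternative (1) or (2) from Theorem \ref{thm-intro-main}. We expect the following, which we do not prove.

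\begin{conjecture}
An irreducible symplectic variety has $b_2\le24$, and equality occurs only in dimensions $10$, $20$ and $42$.
\end{conjecture}

Section \ref{sec-pre} collects local facts on the periods of a Lagrangian fibration. Section \ref{sec-noether} proves the Noether inequality, Section \ref{sec-strata} treats the strata, and Section \ref{sec-bound} proves the weight inequality.

\subsection*{Notations and conventions}
\begin{itemize}
\item The ground field is $\CC$. Symplectic varieties, primitive symplectic varieties and Lagrangian fibrations are as in \cite[Section 2]{LLX}.
\item For a projective symplectic variety $(X,\sigma)$, we let $T(X)$ be the smallest rational Hodge substructure of $\rH^2$ of a resolution whose complexification contains $\sigma$. If $X$ is primitive, then $T(X)$ is simple of dimension $b_2(X)-\rho(X)$.
\item Line bundles are written additively in intersection numbers.
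\end{itemize}

\section{Preliminaries}\label{sec-pre}

Throughout, $(X,\sigma)$ is a projective primitive symplectic variety of dimension $2n$, and $\pi\colon X\to B$ is a Lagrangian fibration whose base has quotient singularities. By \cite{Sch20}, the general fiber is an abelian variety, and every component of every fiber is Lagrangian and meets $X_{\rm reg}$.

Let $\cB\to B$ be the smooth Deligne--Mumford stack that is isomorphic to $B$ in codimension one. A \emph{chart} is a manifold $M$ \'etale over $\cB$. We fix a divisor $\Delta$ such that $B^\circ=B\setminus\Delta$ is smooth and $\pi$ is smooth over it.

Over $B^\circ$ let $V=R^1\pi_*\QQ$, let $\EE=F^1(V\otimes\cO)$ be the Hodge bundle, and let $\Lambda$ be the local system of first integral homology groups. Contraction with $\sigma$ identifies $T_{B^\circ}$ with $\EE$. Dually, it embeds $\Lambda$ in $\Omega^1_{B^\circ}=\EE^\vee$ as a lattice of closed $1$-forms. An ample class on $X$ polarizes $V$ and defines Hodge norms $\|\cdot\|$.

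\subsection{Periods along a subvariety}

The next lemma is a form of the $\delta$-regularity of integrable systems (see \cite{AF} for smooth $X$).

\begin{lemma}\label{lem-sub}
Let $\Sigma\subset B$ be a closed subvariety. Over a dense open subset $\Sigma^\circ$, the spaces $\mathrm{gr}^W_1\rH^1(X_b,\QQ)$ form a polarized variation of Hodge structure $V_\Sigma$, and $\sigma$ induces an injective bundle map $T_{\Sigma^\circ}\to F^1V_\Sigma$. If $h$ is a holomorphic function on $B$ near a point of $\Sigma$, then near that point
\[
|dh(v)|\le C\|v\|\qquad (v\in T_{\Sigma^\circ}).
\]
\end{lemma}

\begin{proof}
Let $Y_0$ be the disjoint union of resolutions of the components of $\pi^{-1}(\Sigma)$, and let $Y_1$ be obtained in the same way from $Y_0\times_XY_0$. Both are smooth over some $\Sigma^\circ$. By \cite{Del}, $V_\Sigma$ is the equalizer of the two maps $\rH^1(Y_{0,b})\to \rH^1(Y_{1,b})$.

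The form $\sigma$ pulls back functorially to $Y_0$ and $Y_1$ \cite{Keb}, and it vanishes on their fibers. So contraction with a lift of $v\in T_b\Sigma^\circ$ gives a holomorphic $1$-form $\alpha_v$ on $Y_{0,b}$, which lies in the equalizer. Let $\omega$ be a Fubini--Study form on $X$, and polarize $V_\Sigma$ by $\|v\|^2=\int i\,\alpha_v\wedge\overline{\alpha_v}\wedge\omega^{n-1}$.

The Hamiltonian vector field $\xi$ of $\pi^*h$ extends to a derivation of $\cO_X$, because $X$ is normal. Hence $|\xi|_\omega$ is locally bounded. At a general point of each fiber component, $\xi$ is tangent to the fiber, since the fiber is Lagrangian. There $\alpha_v(\xi)=\pm dh(v)$, so $|dh(v)|\le C|\alpha_v|_\omega$ pointwise. Each component has degree at least one, so integration gives the estimate. It also shows that for $v\neq0$ the form $\alpha_v$ is nonzero on every component of $Y_{0,b}$.
\end{proof}

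Take $\Sigma=B$. The lemma shows that $\log\|\beta\|$ is locally bounded above over $B_{\rm reg}$, for any holomorphic $1$-form $\beta$ on a chart. This function is plurisubharmonic, so it is also locally bounded above in codimension two.

The push-forward of the finite measure $(\sigma\bar\sigma)^n$ has density proportional to $\|\partial_1\wedge\dots\wedge\partial_n\|^2$. Since the metric on $T$ is bounded below, this density dominates each $\|\partial_i\|^2$ up to a constant. Thus on every chart:
\begin{equation}\label{eq-norms}
\text{holomorphic $1$-forms have locally bounded norm, and vector fields have $L^2_{\rm loc}$ norm.}
\end{equation}

A \emph{unipotent model} is a map $g\colon S'\to\cB$ from a manifold such that $g^{-1}(\Delta)$ is a normal crossing divisor with unipotent local monodromies. On $S'$ we write $\EE$ for the canonical extension of the Hodge bundle. Sections of $\EE^\vee$ are characterized by logarithmic growth of their norms \cite{Sch73}. So \eqref{eq-norms} gives inclusions of sheaves
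\begin{equation}\label{eq-incl}
g^*\Omega^1_\cB\subset\EE^\vee,\qquad \EE\subset g^*T_\cB .
\end{equation}

For a point $p$ of a chart, let $\Lambda_p$ be the space of sections of $\Lambda_\QQ$ on the complement of $\Delta$ in a small ball around $p$. Let $G_p$ be the stabilizer of $p$ in $\cB$, and let $X_p$ be the fiber of $\pi$ over the image of $p$.

\begin{lemma}\label{lem-inv}
\begin{enumerate}[(1)]
\item Elements of $\Lambda_p$ extend to holomorphic $1$-forms, and evaluation $\Lambda_p\otimes\RR\to T_p^*M$ is injective.
\item On a unipotent model, an isotropic space of single-valued local sections of $\Lambda_\QQ$ freely generates a subbundle of $\EE^\vee$. In particular, an isotropic subspace of $\Lambda_p$ freely generates a subbundle of $\Omega^1_M$.
\item $\rH^1(X_p,\QQ)$ embeds in $\Lambda_p^{G_p}$. Hence $\dim\Lambda_p^{G_p}\geq2\dim\Sigma$ if $p$ lies over a general point of a subvariety $\Sigma\subset B$.
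\end{enumerate}
\end{lemma}

\begin{proof}
An invariant flat section has bounded norm near general points of $\Delta$. By \eqref{eq-norms} its coefficients are square integrable there, so it extends.

Let $\gamma\neq0$ be a single-valued complex flat section with $\langle\gamma,\bar\gamma\rangle=0$. Its two Hodge components have equal norms. Suppose its image in $\EE^\vee$ vanishes at a point of a unipotent model. Then $\|\gamma\|$ decays like a power of the parameter along a disc through that point, which contradicts the norm estimates of \cite{Sch73}. Together with \eqref{eq-incl} this proves (1) and (2).

For (3), let $U\subset B$ be a small neighborhood, so that $\rH^1(X_p)=\rH^1(\pi^{-1}U)$. By normality this injects into $\rH^1(\pi^{-1}(U\cap B^\circ))$. A class that vanishes on a smooth fiber comes from $\rH^1(U\cap B^\circ,\QQ)$. It vanishes on all meridians, because a multiple of each meridian lifts to a contractible loop in $\pi^{-1}U$. As $\pi_1(U_{\rm reg})$ is finite, the class is zero. So $\rH^1(X_p,\QQ)$ embeds in $\rH^0(U\cap B^\circ,V)\cong\Lambda_p^{G_p}$. The last assertion follows from Lemma \ref{lem-sub}.
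\end{proof}

\subsection{Degenerations in codimension one}

Near a general point of a component $D=\{t=0\}$ of $\Delta$, we have $\|\partial_1\wedge\dots\wedge\partial_n\|\sim|t|^{-x_D}$ up to logarithmic factors. By \eqref{eq-norms}, $0\le x_D<1$. Testing the integrability of $|t|^{-2c}(\sigma\bar\sigma)^n$ shows that $1-x_D$ is the log canonical threshold of $\pi^*D$ over the generic point of $D$. So $D$ is nodal if $x_D=0$ and cuspidal if $x_D=1/6$. If $\tau_D$ is unipotent, then $x_D$ is an integer, so $D$ is nodal.

\begin{lemma}\label{lem-codim1}
\begin{enumerate}[(1)]
\item If $D$ is nodal, then $\tau_D$ is trivial or a transvection. In the second case a generator $\delta$ of $\im(\tau_D-1)$ spans the conormal line of $D$.
\item If $D$ is cuspidal, then $\tau_D$ has order $6$ and $c_D=2$. On the cover $t=s^6$ the inclusion $\Omega^1\subset\EE^\vee$ has colength one along $s=0$, and the kernel of its restriction to $s=0$ is the conormal line of $D$.
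\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a unipotent model $t=s^N$. The inclusion $\Omega^1\subset\EE^\vee$ has colength $Nx_D$. Along $s=0$ the deck group acts trivially on the pull-back of $\Omega^1$, and it acts on the canonical extension of $V$ through the semisimple part of $\tau_D$.

If $x_D=0$, it follows that $\tau_D$ is unipotent, so $(\tau_D-1)^2=0$. For a flat section $\gamma$ and $\delta=(\tau_D-1)\gamma$, the form $\gamma-\frac{\log t}{2\pi i}\delta$ is holomorphic. Since $\gamma$ and $\delta$ are closed, $dt\wedge\delta=0$ along $D$. The space $\im(\tau_D-1)$ is isotropic, so (1) follows from Lemma \ref{lem-inv}(2).

Let $x_D=1/6$. The fixed space of $\tau_D$ has dimension at least $2n-2$, so it contains an isotropic space $L$ of dimension $n-1$. The inclusion of line bundles $\Omega^1/L\cO\subset\EE^\vee/L\cO$ has colength $N/6$. Therefore a primitive sixth root of unity is an eigenvalue of $\tau_D$, and so is its conjugate. This determines $\tau_D$, and we may take $N=6$.

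Let $\gamma$ be the eigenvector that generates $\EE^\vee/L\cO$. Then $\beta=s\gamma$ is an invariant nowhere vanishing section of $\Omega^1$, and it spans the kernel in (2). The equation $d(t^{-1/6}\beta)=0$ gives $dt\wedge\beta=0$ along $D$.
\end{proof}

\subsection{Deformations}

We use two results of \cite{EFGMS}. First, a Lagrangian fibration of a primitive symplectic variety, together with the sections of a line bundle pulled back from the base, extends over the locally trivial deformations that preserve this line bundle \cite[Appendix A]{EFGMS}. Second, fibered primitive symplectic varieties of a given dimension have finitely many locally trivial deformation types \cite[Theorem B]{EFGMS}.

\begin{lemma}\label{lem-deform}
Assume that $X$ is $\QQ$-factorial and $B=\PP(w_0,\dots,w_n)$ is well-formed. Then $X$ has a projective locally trivial deformation $X'$ with $\rho(X')=2$ and a Lagrangian fibration over the same $B$. We can arrange that each of the following properties passes from $X$ to $X'$:
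\begin{enumerate}[(i)]
\item the family of smooth fibers has a polarization of degree prime to $6$;
\item every component of the discriminant is nodal or cuspidal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the Weil divisor class $\pi^*\cO(1)$, and choose $N>\max w_i$ with $\cO(N)$ very ample. Consider the locally trivial deformations $X_t$ preserving $NH$ and an ample class. By local Torelli \cite{BL}, the very general one has Picard number $2$.

A root of a line bundle on $X_{\rm reg}$ is topological data. So the reflexive sheaves $\cO(jH)$ extend to locally trivial, hence flat, families. A general section of $NH$ extends as well. It defines a flat family of cyclic covers with structure sheaves $\bigoplus_{0\le j<N}\cO(-jH_t)$. These covers are klt, so the cohomology of their structure sheaves has constant dimension \cite{KK}. By semicontinuity, each number $h^{2n}(-jH_t)=h^0(jH_t)$ with $0\le j<N$ is constant.

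Hence the coordinates $x_i\in\rH^0(w_iH)$ extend, and they define morphisms $X_t\to B$. The fibers are connected, as one sees near a smooth fiber of $\pi$. These morphisms are Lagrangian fibrations by \cite[Theorem 3]{Sch20}.

By the Fujiki relation and the Hodge index theorem, all divisor classes on $X$ restrict to proportional classes on a smooth fiber. As $X$ is $\QQ$-factorial, any polarization of the family of smooth fibers is thus proportional to the ample class. So (i) persists.

The proof of Lemma \ref{lem-codim1} shows that $e^{2\pi ix_D}$ has degree at most two over $\QQ$. Hence (ii) means that $x_D\le1/6$ for all $D$. Equivalently, for a general complete intersection curve $C\subset B$, all pairs $(\pi^{-1}C,\frac56X_c)$ with $c\in C$ are log canonical. This is an open condition by inversion of adjunction.
\end{proof}

\section{A Noether inequality}\label{sec-noether}

In this section $n\geq2$. Stratify $\cB$, with open stratum $B^\circ$, so that Lemma \ref{lem-codim1} and the dimension bound in Lemma \ref{lem-inv}(3) hold at all points of the relevant strata. A morphism $f\colon S\to\cB$ is \emph{transverse} if it is transverse to all strata. For a component $D$ of $\Delta$, let $N_D$ be the quotient line bundle of $f^*T_\cB$, on the normalization of $f^{-1}(D)$, that agrees generically with the normal bundle of $D$.

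\begin{theorem}\label{thm-noether}
Assume that every component of $\Delta$ is nodal or cuspidal. For every transverse morphism $f\colon S\to\cB$ from a smooth projective surface,
\[
\sum_Dc_D\deg N_D\le24\int_S\ch_2(f^*T_\cB).
\]
\end{theorem}

We first prove a local inequality. We then check its hypotheses for curves of genus two, and explain how to reach principal polarizations.

\subsection{Six lines in a bundle of rank two}

Let $U$ be a germ of a smooth surface along a compact curve $E$ with negative definite intersection form. Divisors supported on $E$ are called \emph{exceptional}. We write $G=G^e+G^h$ for the exceptional and the remaining part of a divisor, and $\equiv$ for equality of degrees on all components of $E$. A coherent sheaf supported on $E$ has a number $\ch_2$, additive in exact sequences. For a line bundle $\mathcal L$ and an effective exceptional divisor $A$,
\[
\ch_2(\mathcal L|_A)=\mathcal L\cdot A-\tfrac12A^2 .
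\]

\begin{proposition}\label{prop-local}
Let $\cF\subset\cO_U^2$ be a locally free subsheaf that equals $\cO_U^2$ away from $E$, and let $\lambda=\det\cF$. Let $M_1,\dots,M_6\subset\cF$ be generically distinct line subbundles, and let $G_1,\dots,G_6,P$ be effective divisors such that:
\begin{enumerate}[(1)]
\item $\sum_{j\neq i}\dv(M_i\otimes M_j\to\lambda)=G_i+2P$ for each $i$;
\item $\sum_iM_i\equiv2\lambda-P$;
\item $\cF/M_i$ has degree zero on the exceptional components of $G_i$;
\item $\lambda+P$ has degree zero on the exceptional components of $P$;
\item at each point of $P$ the six lines form three pairs, each of which spans $\cF$.
\end{enumerate}
For a branch $C$ of $G_i^h$, view a generator of $(\cF/M_i)^\vee$ on the normalization of $C$ as a meromorphic section of $(\cO^2)^\vee$, and let $\nu_i(C)$ be its pole order. Then
\[
\sum_i\sum_C\mult_C(G_i)\,\nu_i(C)\le24\ch_2(\cO^2/\cF).
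\]
\end{proposition}

\begin{proof}
Blowing up points of $E$ and pulling back changes neither the hypotheses nor the conclusion. So we may assume that the saturation $\ell_i=M_i(A_i)$ of $M_i$ in $\cO^2$ is a subbundle. The quotient $Z_i=\cO^2/\ell_i$ is nef, and $\ell_i\equiv-Z_i$. We have $\cF/M_i=Z_i(-A_i')$.

The divisors $A_i$ and $A_i'$ are effective and exceptional. Their sum $\Xi=A_i+A_i'$ is the divisor of $\lambda\to\cO$, so $\lambda\equiv-\Xi$. The left side of the asserted inequality is $\eta=\sum A_i'\cdot G_i^h$. Each of the six filtrations computes $\ch_2(\cO^2/\cF)$, so the right side is
\begin{equation}\label{eq-eps}
\varepsilon=\sum_i\bigl(4Z_i\cdot(A_i'-A_i)-2A_i^2-2A_i'^2\bigr).
\end{equation}

\textbf{Step 1.} We compute $\varepsilon-\eta$. Put $Z=\sum Z_i$ and
\[
Y=3\Xi-\sum A_i=\sum A_i'-3\Xi .
\]
By (1) and (2), $G_i+P\equiv3\lambda-4M_i$. Since $M_i\equiv-Z_i-A_i$, this relation and (2) become
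\begin{equation}\label{eq-rel}
G_i+P\equiv4Z_i+A_i-3A_i',\qquad P\equiv Z+\Xi-Y.
\end{equation}
Therefore
\begin{align*}
\sum_iA_i'\cdot(G_i+P)&=\sum_i\bigl(4Z_i\cdot A_i'+A_i\cdot A_i'-3A_i'^2\bigr),\\
3\Xi\cdot P&=\sum_i\bigl(3Z_i\cdot\Xi+3A_i\cdot\Xi-\Xi^2\bigr).
\end{align*}
Subtract the second line from the first, substitute $\Xi=A_i+A_i'$, and compare with \eqref{eq-eps}. This gives
\[
\varepsilon=\sum_iA_i'\cdot G_i+Y\cdot P+\sum_iZ_i\cdot(3A_i'-A_i).
\]
By (3), $A_i'\cdot G_i^e=Z_i\cdot G_i^e$. By (4) and \eqref{eq-rel},
\begin{equation}\label{eq-YZ}
Y\cdot C=Z\cdot C\quad\text{for every component $C$ of $P^e$.}
\end{equation}
Hence
\begin{equation}\label{eq-defect}
\varepsilon-\eta=Y\cdot P^h+\sum_iZ_i\cdot F_i,\qquad F_i=G_i^e+P^e+3A_i'-A_i .
\end{equation}

\textbf{Step 2.} We bound $F_i$ from below. Write $P^e-\Xi=Q-Q'$, where $Q$ and $Q'$ are effective with no common component, and put $\Phi=Y-Q'$. We claim that
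\begin{equation}\label{eq-Fi}
F_i\geq Q-\Phi .
\end{equation}
We have $\dv(\ell_i\otimes\ell_j\to\cO)=\dv(M_i\otimes M_j\to\lambda)+\Xi-A_i-A_j$. By (1), the exceptional part of the sum of these effective divisors over $j\neq i$ is
\[
F_i+P^e+Y-\Xi=F_i+\Phi+Q .
\]
This proves \eqref{eq-Fi} along the components not contained in $Q$.

A component of $Q$ lies in $P$. Along it, (5) gives $A_i+A_j\le\Xi$ for three disjoint pairs $\{i,j\}$, so $\Phi=Y\geq0$ there. Also $F_i\geq P^e-\Xi=Q$ there. This proves the claim.

\textbf{Step 3.} The $Z_i$ are nef, and $Z\equiv P^h+\Phi+Q$ by \eqref{eq-rel}. Using \eqref{eq-defect}, \eqref{eq-Fi} and \eqref{eq-YZ}, we obtain
\begin{align*}
\varepsilon-\eta&\geq Y\cdot P^h+Z\cdot Q-Z\cdot\Phi\\
&=Y\cdot(P^h+Q)-(P^h+\Phi+Q)\cdot\Phi\ =\ Q'\cdot(P^h+Q)-\Phi^2 .
\end{align*}
The first term is an intersection of effective divisors with no common component, and $\Phi^2\le0$. So $\varepsilon\geq\eta$.
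\end{proof}

\subsection{Curves of genus two}

Consider a generically smooth family of stable curves of genus two over $U$, with its six Weierstrass sections $W_i$ and Hodge bundle $\EE$. These sections avoid the separating nodes, so evaluation $\EE\to\omega|_{W_i}$ is surjective. Let $M_i$ be its kernel. Let $\delta_0$ and $P$ be the pull-backs of the boundary divisors of the stack $\overline{\mathcal M}_2$ given by non-separating and separating nodes.

\begin{lemma}\label{lem-genus2}
There are effective divisors $G_i$ with $\sum G_i=\delta_0$ such that $(\EE,M_i,G_i,P)$ satisfies (1)--(5) of Proposition \ref{prop-local}. Along $G_i$ the section $W_i$ passes through a non-separating node, and $M_i$ is the annihilator of its vanishing cycle.
\end{lemma}

\begin{proof}
We define $G_i$ by (1), and compute it at the general boundary points of the moduli space with marked Weierstrass points.

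At a non-separating node $y^2=x^2-s^2$, two Weierstrass points meet at the node. Their lines agree to first order in $s$, while $\delta_0=\{s^2=0\}$.

At a separating node with smoothing parameter $t$, three branch points are $x=t^2a_i$ and the other three stay away from $0$. The forms $t\,dx/y$ and $x\,dx/y$ are a basis of $\EE$. Two lines in the same triple agree to first order in $t$. At $t=0$ the two triples become the Hodge lines of the two elliptic components.

This proves (1), (5), the equality $\sum G_i=\delta_0$ and the description of $G_i$. The residue trivializes $\omega|_{W_i}$ up to sign along $G_i$, which gives (3) and the last assertion.

Summing (1) over $i$ gives $30\lambda-10\sum M_i\equiv\delta_0+12P$. Mumford's relation $10\lambda\equiv\delta_0+2P$ \cite{Mum} then gives (2). Finally, the conormal bundle of the separating boundary divisor is the product of the cotangent lines at the node. This is the product of the Hodge lines of the two components, which gives (4).
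\end{proof}

\subsection{Principal polarizations on average}

Let $H$ be a symplectic $\QQ$-vector space of dimension $4$. Call a lattice $\Gamma\subset H$ \emph{principal} if a positive multiple $\langle\,,\rangle_\Gamma$ of the form is unimodular on it. A transvection $\tau$ can be written as $x\mapsto x\pm k\langle x,\delta\rangle_\Gamma\,\delta$, with $\delta$ primitive in $\Gamma$ and $k>0$ rational. We put $k_\Gamma(\tau)=k$.

\begin{lemma}\label{lem-hecke}
Let $\Pi\subset\mathrm{Sp}(H)$ be a group that preserves a lattice. There is a finite nonempty set $\cH$ of principal lattices with the following properties.
\begin{enumerate}[(1)]
\item For each transvection $\tau\in\Pi$, the average of $k_\Gamma(\tau)$ over $\Gamma\in\cH$ is at least $1$.
\item If $\tau\in\Pi$ has order $6$ and $\rk(\tau-1)=2$, then each $\Gamma\in\cH$ is the direct sum of its intersections with $\ker(\tau-1)$ and $\im(\tau-1)$.
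\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be maximal among the $\Pi$-stable lattices on which the form is integral. Then $\Gamma_0^\vee/\Gamma_0$ has squarefree exponent. After dividing the form by its content, $\Gamma_0^\vee/\Gamma_0\cong(\ZZ/t)^2$ with $t$ squarefree. Let $\cH$ be the set of unimodular overlattices of $\Gamma_0$. It is the product of the sets $\PP^1(\mathbb F_q)$ over the primes $q\mid t$.

Write $\tau(x)=x\pm k\langle x,\delta\rangle\delta$ with $\delta$ primitive in $\Gamma_0$, and let $\langle\Gamma_0,\delta\rangle=a\ZZ$. Then $a\mid t$, and $ka$ is a positive integer. The number $k_\Gamma(\tau)$ is $k$ times the product of $q^2$ over the primes $q\mid a$ with $\delta/q\in\Gamma$. Its average is
\[
k\prod_{q\mid a}\frac{q+q^2}{q+1}=ka\geq1 .
\]

In (2), the operator $\tau^2-\tau+1$ is the projector onto $\ker(\tau-1)$, so $\Gamma_0$ splits. The discriminant groups of the two summands are symplectic, so each $(\ZZ/q)^2$ lies in one of them. Hence every $\Gamma\in\cH$ splits.
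\end{proof}

\subsection{Proof of Theorem \ref{thm-noether}}

\textbf{Step 1: reduction to rank two.} Call $p\in S$ \emph{special} if it maps to a stratum of codimension two. Then $\dim\Lambda_p\geq2n-4$, so $\Lambda_p$ contains an isotropic subspace $L$ of dimension $n-2$.

Near $p$, off the discriminant, $H=L^\perp/L$ is a polarized variation of Hodge structure of rank $4$. Its Hodge bundle is the annihilator $\EE_p\subset\EE$ of $L$, with the induced metric. Indeed, in a symplectic basis whose last $n-2$ $A$-cycles span $L$, its period matrix is the upper left $2\times2$ block of the period matrix of $V$. Apply Lemma \ref{lem-hecke} to the local monodromy group of $H$, and call the resulting set $\cH_p$.

\medskip
\textbf{Step 2: a unipotent model.} Let $S_1\to S$ be a finite normal cover that trivializes $\Lambda/N\Lambda$ and is \'etale over $f^{-1}(B^\circ)$. Take $N$ so divisible that, near each point over a special point $p$, each $\Gamma\in\cH_p$ defines a family of principally polarized abelian surfaces with level $4$ structure. Let $S'\to S_1$ be a resolution that is a unipotent model, and that is an isomorphism away from the fibers over special points.

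Let $U\subset S'$ be a small neighborhood of a connected component $E$ of such a fiber. The period maps extend meromorphically to $U$ \cite{Bor}. After more blow-ups, each pair $(U,\Gamma)$ is therefore of one of two kinds:
\begin{itemize}
\item[(J)] the surfaces are the Jacobians of a generically smooth family of stable curves over $U$, with six Weierstrass sections;
\item[(S)] the surfaces are the polarized products of two families of stable pointed curves of genus one over $U$.
\end{itemize}
We also arrange that the strict transforms of the components of $f^{-1}(\Delta)$ are smooth and disjoint.

Let $\cT$ be the pull-back of $T_\cB$ to $S'$. By Lemma \ref{lem-inv}(2), both $\EE$ and $\cT$ surject onto $L^\vee\otimes\cO_U$. The first kernel is $\EE_p$. By the growth characterization of canonical extensions, it is the Hodge bundle of the stable family in both cases. The second kernel $\cT_p$ is trivial of rank two, since it is pulled back from a neighborhood of $p$.

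\medskip
\textbf{Step 3: the cuspidal components.} Let $C$ range over the non-exceptional curves in $S'$ that lie over components $D$ with $\tau_D\neq1$. Let $e_C$ be the ramification index of $S'\to S$ along $C$, and put $c_C=c_D$. Set
\[
K=\sum_{C\ \mathrm{cuspidal}}\frac{e_C}{6}\,C,\qquad \EE^+=\cT\cap\EE(K).
\]
By Lemma \ref{lem-codim1}, the vector bundle $\EE^+$ equals $\cT$ away from the exceptional curves.

On a cuspidal $C$, let $\EE_\zeta\subset\EE|_C$ be the line subbundle on which $\tau_D$ acts nontrivially. It is generically the kernel of $\EE|_C\to\cT|_C$. It is an eigenbundle of $\tau_D$ in the canonical extension of $V$ along $C$. So it has a connection with zero residues, and $\deg\EE_\zeta=0$.

Fix $(U,\Gamma)$. By Lemma \ref{lem-hecke}(2), the abelian surfaces over a cuspidal branch are polarized products. One factor $E_0$ has an automorphism of order $6$ and Hodge line $\EE_\zeta$. It stays smooth at the point $C\cap E$, because its $j$-invariant is constant.

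In case (J), the three lines $M_i$ with $W_i\notin E_0$ restrict to $\EE_\zeta$. In case (S), the Hodge line of one factor does, since the product decomposition is unique. Let $M$ be any such line. Near a general point of $C$, all these data are pulled back from the cover $t=s^6$, on which $K$ is reduced. It follows that $K\le P$ in case (J), and that in both cases
\begin{equation}\label{eq-Eplus}
\EE^+=\EE+M(K)
\end{equation}
at general points of $C$. Both sides are locally free, so \eqref{eq-Eplus} also holds at $C\cap E$.

Thus $\EE^+/\EE$ is a line bundle on the scheme $K$, with restriction $\EE_\zeta(K)$ to each $C$. The canonical extension of $V$ has nilpotent residues, so its Chern classes vanish \cite[Appendix B]{EV}. It is an extension of $\EE^\vee$ by $\EE$, whence $\ch_2(\EE)=0$. We conclude that
\[
24\int_{S'}\ch_2(\EE^+)=12K^2 .
\]

\medskip
\textbf{Step 4: localization.} Let $N_C$ be the pull-back of $N_D$ to $C$. Let $N_C^+\subset N_C$ be the image of $\EE^+|_C$.

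If $C$ is nodal, the dual of $N_C^+$ is generated by the flat section $\delta$, by Lemmas \ref{lem-codim1}(1) and \ref{lem-inv}(2). A primitive $\delta$ is unique up to sign, so $\deg N_C^+=0$. If $C$ is cuspidal, Lemma \ref{lem-codim1}(2) gives $N_C^+=(\EE^+/\EE)|_C$, of degree $K\cdot C$. Hence
\[
\sum_Cc_Ce_C\deg N_C^+=12K^2=24\int_{S'}\ch_2(\EE^+).
\]
After multiplication by the degree of $S'\to S$, the theorem therefore becomes
\[
\sum_Cc_Ce_C(\deg N_C-\deg N_C^+)\le24\ch_2(\cT/\EE^+).
\]

Both sides are sums over the neighborhoods $U$. On $U$ put $\cF=\EE^+\cap\cT_p$. Since $\cT=\cT_p+\EE^+$, we have $\cT/\EE^+=\cT_p/\cF$. Let $\nu(C)$ be the colength of $N_C^+$ in $N_C$ at $C\cap E$. It remains to prove
\begin{equation}\label{eq-goal}
\sum_{C\subset U}c_Ce_C\,\nu(C)\le24\ch_2(\cT_p/\cF).
\end{equation}

The number $\nu(C)$ is the pole order on $\cT$ of a generator $\beta$ of $(N_C^+)^\vee$. As $\beta$ is regular on $\EE^+$, this is also the pole order of $\beta|_{\cT_p}$. In particular, a nodal branch with $\delta\in L$ has $\nu(C)=0$, and we discard it. For the remaining nodal branches, $\tau_D$ induces a transvection $\tau_C$ of $H$.

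\medskip
\textbf{Step 5: the local estimate.} We claim that for each $\Gamma\in\cH_p$,
\begin{equation}\label{eq-gamma}
\sum_{C\ \mathrm{nodal}}k_\Gamma(\tau_C)\,e_C\,\nu(C)+\sum_{C\ \mathrm{cuspidal}}2e_C\,\nu(C)\le24\ch_2(\cT_p/\cF).
\end{equation}
Averaging over $\Gamma$ and using Lemma \ref{lem-hecke}(1) then gives \eqref{eq-goal}. By the Picard--Lefschetz formula, $k_\Gamma(\tau_C)e_C$ is the multiplicity of $C$ in the divisor of non-separating nodes.

\emph{Case} (J). Take $M_i,G_i,P$ from Lemma \ref{lem-genus2}. Let $K_i$ be the part of $K$ on which $M_i$ restricts to $\EE_\zeta$, so that $\sum K_i=3K$. Put
\[
M_i^+=M_i(K_i),\qquad G_i^+=G_i+4(K-K_i),\qquad P^+=P-K .
\]
By \eqref{eq-Eplus}, the $M_i^+$ are subbundles of $\cF$, lines from opposite triples still span $\cF$, and $\det\cF=\det\EE_p+K$. So condition (5) of Proposition \ref{prop-local} holds.

Both sides of (1) change by $2K-4K_i$, and both sides of (2) change by $3K$. The class $\lambda+P$ in (4) is unchanged. Condition (3) persists because $K-K_i$ is disjoint from $G_i$: over $K-K_i$ the section $W_i$ lies on the smooth curve $E_0$. So the proposition applies.

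Along a nodal or cuspidal branch $C$ of $G_i^+$, the form $\beta$ annihilates $M_i^+$. Hence $\nu(C)\le\nu_i(C)$. Since $\sum G_i^+=\delta_0+12K$, we get \eqref{eq-gamma}.

\emph{Case} (S). Write $\EE_p=\EE_1\oplus\EE_2$. Then $\cF=\cF_1\oplus\cF_2$ with $\cF_j=\EE_j(K_j)$ and $K=K_1+K_2$. The induced splitting of $\cT_p$ on $U\setminus E$ extends, because $\cT_p$ is pulled back from the normal surface $S_1$. So $\cT_p=\cO\oplus\cO$ and $\cF_j=\cO(-A_j)$, with $A_j$ effective and exceptional.

Let $\Delta_j$ be the discriminant of the $j$-th family. Then $12\cF_j\equiv\Delta_j+12K_j$. The bundle $\cF_j$ has degree zero on the exceptional components of $\Delta_j$, as they are disjoint from $K_j$. Therefore
\[
24\ch_2(\cT_p/\cF)=-12\sum_jA_j^2=\sum_jA_j\cdot(\Delta_j^h+12K_j).
\]
On a branch $C$ of $\Delta_j^h+K_j$, the form $\beta$ annihilates the other summand, so $\nu(C)\le A_j\cdot C$. This gives \eqref{eq-gamma} and completes the proof. \qed

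\section{Symplectic varieties over the strata}\label{sec-strata}

From now on $B=\PP(w_0,\dots,w_n)$ is well-formed, so that $\cB=[(\CC^{n+1}\setminus0)/\CC^*]$.

We use Sacc\`a's compactification theorem \cite{Sac}, in the form of \cite[Theorem 3.1]{LLX}. Suppose that a smooth quasi-projective symplectic variety maps to a normal projective variety, with connected projective general fibers, and that the complement of the image has codimension at least two. Suppose also that the symplectic form extends to a smooth compactification. Then the map extends to a $\QQ$-factorial terminal projective symplectic variety.

\begin{theorem}\label{thm-strata}
Let $e\geq1$, and assume that $\Sigma=\PP(w_i:e\mid w_i)\subset B$ has dimension $k\geq1$. Let $A\to\Sigma^\circ$ be any abelian scheme with first rational cohomology $V_\Sigma$. Then $A$ has a $\QQ$-factorial terminal projective symplectic compactification $Y$, with a Lagrangian fibration $Y\to\Sigma$ and $T(Y)\cong T(X)$. Over each codimension one point of $\Sigma$, the variety $Y$ contains the generic point of the identity component of the N\'eron special fiber.
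\end{theorem}

\begin{proof}
\textbf{Step 1.} At a general point $p\in\Sigma$, the $G_p$-fixed part of the cotangent space of a chart has dimension $k$. Lemma \ref{lem-inv}(1) and (3) give $\dim\rH^1(X_p,\QQ)\le2k$. So the injection $T_{\Sigma^\circ}\to F^1V_\Sigma$ of Lemma \ref{lem-sub} is an isomorphism.

It identifies $A$ with the quotient of $T^*\Sigma^\circ$ by a lattice of $1$-forms. These forms are closed, because $\sigma$ is closed. Hence the canonical form of $T^*\Sigma^\circ$ descends to a holomorphic symplectic form $\sigma_A$. The fibers and the zero section are Lagrangian, and $\sigma_A$ is additive for the group law.

\medskip
\textbf{Step 2.} We show that $\sigma_A$ extends to a smooth compactification. Choose a generically finite cover $\Sigma'\to\Sigma$, with $\Sigma'$ smooth and projective. Choose a smooth projective model $q\colon W\to\Sigma'$ of a dominating component of the pull-back of $\pi^{-1}(\Sigma)$. We can arrange that $q$ has connected fibers and a rational section $s$. Let $\sigma_W$ be the pull-back of $\sigma$.

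By the end of the proof of Lemma \ref{lem-sub}, $V_\Sigma$ embeds in $R^1q_*\QQ$. A multiple of this embedding is induced by a rational map $a\colon W\dashrightarrow A$ that sends $s$ to zero. The image of a general fiber of $q$ generates the corresponding fiber of $A$.

For a suitable rational number $c\neq0$, the closed form $a^*\sigma_A-c\,\sigma_W$ has zero contraction with all vertical vectors. So it is pulled back from $\Sigma'$. Restricting to $s$, we find
\begin{equation}\label{eq-pull}
a^*\sigma_A=c\,(\sigma_W-q^*s^*\sigma_W).
\end{equation}

Let $W^{(k)}$ be a smooth projective model of the $k$-fold fiber power of $W$ over $\Sigma'$. The sum map $W^{(k)}\dashrightarrow A$ is dominant. It pulls $\sigma_A$ back to the sum of $k$ copies of \eqref{eq-pull}, which is a regular form. Restrict this form to a subvariety that is generically finite over $A$, and take the trace. This shows that $\sigma_A$ is algebraic and regular on a smooth compactification.

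Moreover, \eqref{eq-pull} shows that the pull-back of $\sigma_A$ is the image of $\sigma$ under a morphism of Hodge structures $T(X)\to\rH^2(W^{(k)},\QQ)$. As $T(X)$ is simple, the Hodge structure generated by $\sigma_A$ is isomorphic to $T(X)$.

\medskip
\textbf{Step 3.} Away from a subset of codimension two in $\Sigma$, extend $A$ to the identity component $G$ of its N\'eron model. By Step 2, $\sigma_A$ is regular on $G$. Along the zero section it gives a map $\Lie G\to\Omega^1_\Sigma$.

Near a general point of a divisor of the normal variety $\Sigma$, there are local coordinates that extend to functions on $B$. By Lemma \ref{lem-sub} their differentials have bounded Hodge norm. So they lie in the Lie algebra of the semistable model, after a finite base change. By \cite{Edi}, $\Lie G$ is the Galois-invariant part of that Lie algebra. Hence $\Lie G\to\Omega^1_\Sigma$ is an isomorphism in codimension one.

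The open subset of $G$ on which $\sigma_A$ is non-degenerate thus contains the zero section in codimension one. Sacc\`a's theorem applied to this subset gives $Y$.
\end{proof}

\begin{corollary}\label{cor-strata}
There is a projective symplectic variety $Y$ with $\dim T(Y)\geq b_2(X)-2$ and a Lagrangian fibration over a weighted projective space with pairwise coprime weights. If some integer divides exactly two of the $w_i$, then $b_2(X)\le22$.
\end{corollary}

\begin{proof}
Passing to a $\QQ$-factorial terminalization does not decrease $b_2$. By Lemma \ref{lem-deform} we may then assume that $\dim T(X)=b_2(X)-2$.

For the first claim, take for $e$ the largest integer that divides at least two weights. The integers $w_i/e$ with $e\mid w_i$ are pairwise coprime. In the second case we can take $\Sigma\cong\PP^1$. Then $Y$ is a projective elliptic K3 surface, so $\dim T(Y)\le20$.
\end{proof}

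\section{The bound on the second Betti number}\label{sec-bound}

Let $d=w_0$ be the largest weight, and let $m$ be its multiplicity. If $n=1$, then $X$ is birational to a K3 surface and \eqref{eq-main} says that $b_2\le22$. So we assume $n\geq2$.

\subsection{Lines in the direction of the largest weight}

Make a linear change of the coordinates of weight $d$ so that $p=[1:0:\dots:0]$ is a general point of the stratum $\PP^{m-1}$ that they span. For general $u\in\CC^n$, consider the line
\[
\ell\colon\CC\to\cB,\qquad t\mapsto[t:u_1:\dots:u_n].
\]
It tends to $p$ as $t\to\infty$. Let $F_D$ be the weighted homogeneous equation of a component $D$ of $\Delta$. Then $\ell$ meets $D$ transversally in $\deg_{x_0}F_D$ general points. Put
\[
\mu=\sum_Dc_D\deg_{x_0}F_D .
\]

\begin{lemma}\label{lem-line}
We have $\dim T(X)\le\mu-2n-2m+2$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $\ell^{-1}(B^\circ)$ in $\PP^1$, and let $X_\ell\to\PP^1$ be a smooth projective model of the pull-back of $X$. The form $\sigma$ is nonzero on $X_\ell$ and zero on its fibers. As $T(X)$ is simple, it embeds in the graded piece $\rH^1(\PP^1,j_*V)$ of $\rH^2(X_\ell,\QQ)$.

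We claim that $\rH^0(\PP^1,j_*V)=0$. As $u$ varies, these spaces form a subvariation $V_0\subset V$, by the theorem of the fixed part. We have $V_0\neq V$, because $\rH^1(\PP^1,j_*V)\neq0$. The orthogonal projector onto $V_0$ induces a holomorphic endomorphism of $T_{B^\circ}$ of Hodge norm at most one. By \eqref{eq-norms} it extends to $\cB$.

So if $V_0\neq0$, there is a nontrivial splitting $T_\cB=T_1\oplus T_2$. Then $c_1(T_i)\in\rH^1(\cB,T_i^\vee)$ by \cite[Lemma 3.1]{Bea}. Both classes are nonzero, since $T_i$ is a quotient of $\bigoplus\cO(w_j)$. This contradicts $h^1(\cB,\Omega^1)=1$ and proves the claim.

By duality $\rH^2(\PP^1,j_*V)=0$ as well. Let $\tau_\infty$ be the monodromy at infinity. The Euler characteristic gives
\[
\dim\rH^1(\PP^1,j_*V)=\mu+\rk(\tau_\infty-1)-4n .
\]
By Lemma \ref{lem-inv}(3) at $p$, the fixed space of $\tau_\infty$ has dimension at least $2(m-1)$. The lemma follows.
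\end{proof}

\begin{proposition}\label{prop-mu}
If every component of $\Delta$ is nodal or cuspidal, then $d^2\mu\le12\sum w_i^2$. Consequently
\[
\dim T(X)\le\frac{12}{d^2}\sum_{i=0}^nw_i^2-2n-2m+2 .
\]
\end{proposition}

\begin{proof}
General ternary forms of degrees $w_0,\dots,w_n$ have no common zero, so they define a morphism $f\colon\PP^2\to\cB$. The evaluation map of this family of morphisms is smooth. Hence $f$ is transverse to any given stratification. The Euler sequence presents $f^*T_\cB$ as $\bigoplus\cO(w_i)/\cO$, so
\[
24\int_{\PP^2}\ch_2(f^*T_\cB)=12\sum w_i^2 .
\]
It also shows that $\deg N_D\geq0$ for every $D$.

Suppose that $F_D$ involves $x_0$. The vector field $\partial/\partial x_0$ is not tangent to $D$, so it gives a generically nonzero map $\cO(d)\to N_D$. The plane curve $f^{-1}(D)$ has degree $\deg F_D\geq d\deg_{x_0}F_D$. Hence $\deg N_D\geq d^2\deg_{x_0}F_D$.

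Theorem \ref{thm-noether} now gives the first inequality, and Lemma \ref{lem-line} gives the second.
\end{proof}

\subsection{Proof of the weight inequality}

\begin{theorem}\label{thm-main}
The inequality \eqref{eq-main} holds if either
\begin{enumerate}[(i)]
\item the family of smooth fibers has a polarization of degree prime to $6$, or
\item every component of the discriminant is nodal or cuspidal.
\end{enumerate}
\end{theorem}

Unipotent components are nodal, so this includes Theorem \ref{thm-intro-main}.

\begin{proof}
Pass to a $\QQ$-factorial terminalization and apply Lemma \ref{lem-deform}. This shows that it suffices to prove the bound on $\dim T(X)$ stated in Proposition \ref{prop-mu}. In case (ii) we are done.

In case (i), consider all projective primitive symplectic varieties fibered over $B$ that satisfy (i). Their second Betti numbers are bounded by \cite[Theorem B]{EFGMS}. So we may assume that $\dim T(X)$ is maximal among them.

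Let $A$ be the abelian scheme that acts on the smooth fibers of $X$ by translations. Theorem \ref{thm-strata} with $e=1$ gives a compactification $\pi_Y\colon Y\to B$ of $A$, with $T(Y)\cong T(X)$. The generic fiber of $X$ is a torsor of finite order under that of $A$, so there is a dominant rational map $X\dashrightarrow Y$. Hence $Y$ is primitive. It satisfies (i), so Lemma \ref{lem-deform} and maximality force $\rho(Y)=2$. We show that $Y$ satisfies (ii); Proposition \ref{prop-mu} for $Y$ then finishes the proof.

Let $D\subset B$ be a prime divisor. A component of $\pi_Y^{-1}(D)$ is $\QQ$-Cartier and trivial on the general fiber. Since $\rho(Y)=2$, its class is pulled back from $B$. The fibers are connected, so $\pi_Y^{-1}(D)$ is irreducible. It is therefore the closure of the identity component of the N\'eron special fiber, and $\pi_Y^*D$ is reduced.

The form $\sigma_A^n$ is invariant under translations, so it is non-vanishing on all components of the N\'eron special fiber. Any further component would be a crepant divisor, and it would appear on the terminal variety $Y$. Thus the N\'eron special fiber is connected. Equivalently,
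\begin{equation}\label{eq-tf}
\Lambda/(\tau_D-1)\Lambda\ \text{ is torsion free.}
\end{equation}

The singular locus of $Y$ has codimension at least four \cite{Nam}, and it is a union of symplectic leaves \cite{Kal}. Functions from $B$ Poisson-commute on each leaf, so the image of the singular locus has dimension at most $n-2$. Hence $Y$ is smooth over a general point of $D$.

By Hwang and Oguiso \cite{HO}, the fibration is there locally the product of a smooth factor and a family of curves whose special member has the singularities of a Kodaira fiber. Since $\pi_Y^*D$ is reduced, these are nodes, cusps, tacnodes or ordinary triple points. So $x_D\in\{0,\frac16,\frac14,\frac13\}$.

Suppose that $x_D=\frac14$ or $\frac13$, and let $q=2$ or $3$ respectively. As in the proof of Lemma \ref{lem-codim1}, $\tau_D$ has order $4$ or $3$ and $c_D=2$. Let $\Lambda'\subset\Lambda\otimes\ZZ_q$ be the orthogonal complement of the fixed lattice. It has rank two, and
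\[
\Lambda'/(\tau_D-1)\Lambda'\cong\ZZ/q .
\]
By (i), $\Lambda\otimes\ZZ_q$ is unimodular, so $\tau_D$ acts trivially on the discriminant group of $\Lambda'$. That group has the form $(\ZZ/q^a)^2$. It is a quotient of $\Lambda'^\vee/(\tau_D-1)\Lambda'^\vee\cong\ZZ/q$, so it is trivial. Thus $\Lambda'$ is an orthogonal direct summand, which contradicts \eqref{eq-tf}. Therefore $x_D\in\{0,\frac16\}$, as required.
\end{proof}

\begin{remark}
The polarization is used only in the last paragraph of the proof. To remove both hypotheses from Theorem \ref{thm-intro-main}, it would be enough to extend Theorem \ref{thm-noether} to components with $x_D=\frac14$ or $\frac13$. Our argument does not cover them, because Lemma \ref{lem-hecke}(2) fails for elements of order $4$ and $3$.
\end{remark}

\end{document}
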